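\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{mahler}{Mahler's theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\dimvn}{\dim_{\mathrm{vN}}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Irrational $l^2$-invariants from geometric series]{Irrational $l^2$-invariants of the lamplighter group from geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C07, 20F65, 46L10}
\keywords{$l^2$-Betti numbers, Atiyah problem, Novikov-Shubin invariants, lamplighter group}

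\begin{abstract}
We give short proofs of two theorems of Grabowski: a matrix over the integral group ring of $\ZZ_p\wr\ZZ$ can have a kernel of transcendental von Neumann dimension, and the Novikov-Shubin invariants over the real group ring of $\ZZ_2\wr\ZZ$ take all positive values. In both cases we recover his exact formulas. The proofs consist of expanding geometric series in the group von Neumann algebra, and the transcendental dimension comes from an explicit $5\times5$ matrix. The same method shows that $\sqrt2$ is an $l^2$-Betti number arising from $\ZZ_2\wr\ZZ$, which answers a question of Grabowski.
\end{abstract}

\maketitle

For a countable group $G$, let $\mathcal C(G)$ be the set of the numbers $\dimvn\ker T$, where $T$ runs over the matrices with entries in $\Z[G]$ and $\dimvn$ is the von Neumann dimension. These are the \textit{$l^2$-Betti numbers arising from $G$}; see \cite{Lueck} for their topological meaning. The following question goes back to Atiyah \cite{Atiyah}.

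\begin{problem}
For which $G$ does $\mathcal C(G)$ contain an irrational number?
\end{problem}

Dicks and Schick \cite{DS}, building on \cite{GZ}, found candidates for irrational values. Austin \cite{Austin} proved that such values exist, and further examples appeared in \cite{Gra14,LW,PSZ}. Grabowski then showed that the lamplighter groups themselves suffice. Our first aim is a short proof of his result.

\begin{theorem}[Grabowski \cite{Gra16}]\label{thm-betti}
For every integer $p\ge2$, some matrix $T$ over $\Z[\ZZ_p\wr\ZZ]$ satisfies
$$
\dimvn\ker T=1344\left(\frac{4p^3+3p^2+2p-1}{8p^3}+\frac1{8p^3}\sum_{k=1}^\infty\Big(\frac{p-1}{p}\Big)^{k+2^k}\right).
$$
This number is transcendental.
\end{theorem}

The proof in \cite{Gra16} passes to an overgroup of index $1344$ and uses Pontryagin duality to write an operator as a direct integral over finite labelled graphs. It then lists the graphs, which fall into four families, and finds the kernel for each family. For $p=2$, Ara and Claramunt \cite{AC21} extended the graph method to a large class of similar series.

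We need neither the overgroup, nor the direct integral, nor the graphs. We split the generator of $\ZZ$ as a sum $r+s$ of two partial isometries. Five linear equations, solved by substitution, reduce to the single equation $F\xi=0$, where
$$
F=\sum_{k,l\ge0}\frac{2^k-l}{3^{k+l+2}}\;rs^krs^lr .
$$
The terms of this series have orthogonal initial spaces and orthogonal ranges. So $\dimvn\ker F$ depends only on which coefficients vanish, and those are the ones with $l=2^k$.

Grabowski also asked whether $\sqrt2$ lies in $\mathcal C(\ZZ_2\wr\ZZ)$. The closest result we know is that $\frac14\sqrt{2/7}$ lies in the additive group generated by this set \cite{AC21}. A change of series gives the answer.

\begin{proposition}\label{prop-sqrt}
We have $\sqrt2\in\mathcal C(\ZZ_2\wr\ZZ)$.
\end{proposition}

The other theorem of \cite{Gra16} concerns the \textit{Novikov-Shubin invariant} of a self-adjoint $T\in\C[G]$ with spectral measure $\mu_T$, that is,
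$$
\alpha(T):=\liminf_{\lambda\to0^+}\frac{\log\mu_T((0,\lambda])}{\log\lambda}.
$$
Lott and L\"uck \cite{LL} had conjectured that it is positive and rational whenever $T$ has integer coefficients.

\begin{theorem}[Grabowski \cite{Gra16}]\label{thm-ns}
For each real $b>1$ there is a self-adjoint $T(b)\in\R[\ZZ_2\wr\ZZ]$ with $\alpha(T(b))=\frac1{2\log_2b}$. If $b$ is rational, then so are the coefficients of $T(b)$.
\end{theorem}

In particular, an integer multiple of $T(3)$ contradicts the conjecture. The proof in \cite{Gra16} estimates eigenvalues of tridiagonal matrices by means of determinants and Weyl's inequalities. Grigorchuk and Simanek \cite{GS} obtained further irrational values using orthogonal polynomials. We use a slight variant of Grabowski's operator, written in the factorized form $(1-bs)^*(1-bs)$. Both of the necessary estimates then follow from the formula for a finite geometric sum.

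\vspace{5pt}\textbf{Sources of the ideas.} It was Grabowski's idea to compare two adjacent runs of lamps, doubling along one and counting along the other. Direct computation with a partial isometry and its associated projections in the group ring goes back to \cite{DS}. The earlier work closest to our method is that of Ara and Goodearl \cite{AG} and of Ara and Claramunt \cite{AC21,AC22}. They find algebras of rational series, with the Hadamard product, in the $*$-regular closure of the lamplighter group algebra, and supports of rational series are used in \cite{AC21} to produce differences of $l^2$-Betti numbers. Encoding a rational series by linear equations is classical. Our simplification is to evaluate the series directly at $r$ and $s$, where it converges in norm, and to read off its kernel by Proposition \ref{prop-tool}.

\vspace{5pt}
Section \ref{sec-tool} contains the computational tool. Theorem \ref{thm-ns}, Theorem \ref{thm-betti} and Proposition \ref{prop-sqrt} are proved in Sections \ref{sec-ns}, \ref{sec-betti} and \ref{sec-sqrt}, which are independent of each other. For transcendence we quote a theorem of Mahler, and the appendix recalls its proof in the case we use.

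\vspace{5pt}\textbf{Notation.} We write $\ZZ_p$ for the cyclic group of order $p$, and $\ZZ=\langle t\rangle$ for the infinite cyclic group. From now on $G=\ZZ_p\wr\ZZ=(\bigoplus_\Z\ZZ_p)\rtimes\ZZ$ and $\beta=\frac{p-1}p$. The group ring acts on $l^2(G)$ from the left, and the trace $\tau$ is the coefficient of the neutral element. All subspaces are closed and invariant under the right action of $G$, and all operators commute with that action.

We use only the basic properties of $\dimvn$ (see \cite[Section 1.1]{Lueck}). It is the trace of the orthogonal projection, it is additive on countable orthogonal sums, and it is preserved by bounded isomorphisms. If two subspaces of $l^2(G)$ intersect trivially, their dimensions add up to at most $1$.

\section{Computational tool: words in two partial isometries}\label{sec-tool}

Let $q\in\Q[G]$ be the average of the $p$ elements of the $0$-th copy of $\ZZ_p$, and let $q_i=t^iqt^{-i}$. The $q_i$ are commuting orthogonal projections of trace $\frac1p$. Put
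$$
r:=qt,\qquad s:=(1-q)t.
$$
We denote a word in the letters $r,s$ and its value in $\Q[G]$ by the same symbol. The \textit{weight} of a word $w$ with $i$ letters $r$ and $j$ letters $s$ is $\wt(w):=p^{-i}\beta^j$.

\begin{lemma}\label{lem-words}
Let $v$ and $w$ be words.
\begin{enumerate}
\item $w$ is a partial isometry, and $\tau(w^*w)=\wt(w)$.
\item If neither word is a prefix of the other, then $v^*w=0$.
\item If neither word is a suffix of the other, then $vw^*=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ have length $n$. Moving every $t$ to the right gives $w=P_wt^n$. Here $P_w$ is a product of $n$ commuting projections: the $j$-th letter contributes $q_{j-1}$ if it is $r$, and $1-q_{j-1}$ if it is $s$. These factors are supported on different copies of $\ZZ_p$, so their traces multiply. This proves (1).

In (2) the words differ in the $j$-th letter for some $j$, so $P_vP_w=0$ and hence $v^*w=0$. For (3) move every $t$ to the left instead, so that $w=t^nQ_w$. The $j$-th letter from the right contributes $q_{-j}$ or $1-q_{-j}$ to $Q_w$. Thus $Q_vQ_w=0$ and $vw^*=0$.
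\end{proof}

A set of words is \textit{bifix} if none of its elements is a prefix or a suffix of another.

\begin{proposition}\label{prop-tool}
Let $W$ be a bifix set and let $F=\sum_{w\in W}c_ww$, where $\sum|c_w|<\infty$. Then
$$
\dimvn\ker F=1-\sum_{w\colon c_w\neq0}\wt(w).
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem-words}(2) we have $F^*F=\sum|c_w|^2\,w^*w$. By (3) the projections $w^*w$ are pairwise orthogonal. So the projection onto $\ker F=\ker F^*F$ is $1-\sum_{c_w\ne0}w^*w$, and (1) gives its trace.
\end{proof}

\section{Values of the Novikov-Shubin invariant}\label{sec-ns}

Let $p=2$ and $b>1$. Put $A:=1-bs$ and $T(b):=A^*A$. The coefficients of $T(b)$ are real, and they are rational if $b$ is. Let $\mu$ be the spectral measure of $T(b)$, and let $c:=(1-\frac1b)^2$.

\begin{lemma}\label{lem-ns}
For every $n\ge0$ we have
$$
\mu([0,cb^{-2n}])\le2^{-n-1}\le\mu([0,b^{-2n}]).
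$$
\end{lemma}

\begin{proof}
Let $B:=1+bs+\dots+b^ns^n$. Then
$$
AB=BA=1-b^{n+1}s^{n+1}\qquad\text{and}\qquad\|B\|<\frac{b^{n+1}}{b-1}=\frac{b^n}{\sqrt c}.
$$

A non-zero $\xi\in\ker s^{n+1}$ satisfies $\xi=BA\xi$, and so $\|A\xi\|^2>cb^{-2n}\|\xi\|^2$. Hence $\ker s^{n+1}$, whose dimension is $1-2^{-n-1}$, meets the spectral subspace of $T(b)$ for $[0,cb^{-2n}]$ trivially. This is the first inequality.

Now let $U$ be the initial space of the partial isometry $rs^n$. Its dimension is $2^{-n-1}$. By Lemma \ref{lem-words}(3), the word $s^{n+1}$ and the words $rs^j$ with $j<n$ vanish on $U$. So for $\eta\in U$ we have
$$
AB\eta=\eta\qquad\text{and}\qquad\|B\eta\|\ge\|rB\eta\|=b^n\|rs^n\eta\|=b^n\|\eta\|.
$$
Therefore $BU$ is a closed subspace of dimension $2^{-n-1}$ on which $\|A\xi\|^2\le b^{-2n}\|\xi\|^2$. It meets the spectral subspace for $(b^{-2n},\infty)$ trivially, which is the second inequality.
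\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ns}]
Letting $n\to\infty$ in Lemma \ref{lem-ns} shows that $\mu(\{0\})=0$. Put $d=\frac1{2\log_2b}$, so that $(b^{-2n})^d=2^{-n}$. By the lemma and monotonicity,
$$
\tfrac14\lambda^d\le\mu((0,\lambda])\le c^{-d}\lambda^d\qquad\text{for }0<\lambda\le c.
$$
Hence $\alpha(T(b))=d$.
\end{proof}

\section{Transcendental $l^2$-Betti numbers arising from $\ZZ_p\wr\ZZ$}\label{sec-betti}

\subsection{The matrix}
Let $p\ge2$ be arbitrary and let $\theta:=\sum_{k\ge0}\beta^{k+2^k}$. Consider the following matrix over $\Q[G]$:
$$
M:=\begin{pmatrix}
3-s&0&0&0&-r\\
-s&3-s&0&0&0\\
-r&0&3-2s&0&0\\
0&-r&0&3-s&0\\
0&0&r&-r&0
\end{pmatrix}.
$$

\begin{lemma}\label{lem-M}
We have $\dimvn\ker M=\beta+\theta/p^3$.
\end{lemma}

\begin{proof}
Since $\|s\|\le1$, the operators $3-s$ and $3-2s$ have bounded inverses, given by geometric series. The first four rows of the equation $M(y_1,y_2,y_3,y_4,\xi)^{\mathsf T}=0$ therefore say that
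\begin{align*}
y_1&=(3-s)^{-1}r\xi=\sum_{l\ge0}3^{-l-1}\,s^lr\xi,\\
y_2&=(3-s)^{-1}sy_1=\sum_{l\ge0}l\,3^{-l-1}\,s^lr\xi,\\
y_3&=(3-2s)^{-1}ry_1=\sum_{k,l\ge0}2^k\,3^{-k-l-2}\,s^krs^lr\xi,\\
y_4&=(3-s)^{-1}ry_2=\sum_{k,l\ge0}l\,3^{-k-l-2}\,s^krs^lr\xi.
\end{align*}
The last row, $r(y_3-y_4)=0$, then becomes $F\xi=0$, where
$$
F=\sum_{k,l\ge0}\frac{2^k-l}{3^{k+l+2}}\;rs^krs^lr.
$$
So the last coordinate maps $\ker M$ isomorphically onto $\ker F$.

Each word $rs^krs^lr$ contains $r$ three times, while its proper prefixes and suffixes contain $r$ at most twice. Hence these words form a bifix set. Their weights $p^{-3}\beta^{k+l}$ add up to $\frac1p$, and the weights of those with $l=2^k$ add up to $\theta/p^3$. Proposition \ref{prop-tool} gives $\dimvn\ker F=1-\frac1p+\theta/p^3$.
\end{proof}

\subsection{Transcendence}
We use the following special case of a result from \cite{Mahler}; see also \cite[Theorem 1.2]{Nishioka}.

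\begin{mahler}
Let $f\in\Q[[z]]$ converge in the open unit disc and be transcendental over $\Q(z)$. Suppose that $f(z^2)=af(z)+g(z)$, where $a\in\Q\setminus\{0\}$ and $g\in\Q[z]$. Then $f(\gamma)$ is transcendental for every algebraic $\gamma$ with $0<|\gamma|<1$.
\end{mahler}

\begin{lemma}\label{lem-trans}
The number $\theta$ is transcendental.
\end{lemma}

\begin{proof}
We have $\theta=f(\beta)$ for $f(z):=\sum_{k\ge0}\beta^kz^{2^k}$, and
\begin{equation}\label{eq-mahler}
f(z)=z+\beta f(z^2).
\end{equation}
The radius of convergence of $f$ is $1$. By Hadamard's gap theorem the unit circle is a natural boundary, so $f$ is not an algebraic function. Thus Mahler's theorem applies.
\end{proof}

\subsection{Adjusting the rational part}
By the last two lemmas, the integral matrix $pM$ already has a kernel of transcendental dimension. To get the exact value we add diagonal blocks.

\begin{proof}[Proof of Theorem \ref{thm-betti}]
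The series in the theorem equals $\theta-\beta$. So the required dimension is
$$
168\cdot\frac{4p^3+3p^2+2p-1+\theta-\beta}{p^3}=168\Big(\beta+\frac\theta{p^3}+\frac m{p^4}\Big),
$$
where $m=3p^4+4p^3+2p^2-2p+1$ is a positive integer. It is transcendental by Lemma \ref{lem-trans}. The kernel of $1-q_0q_1q_2q_3$ has dimension $p^{-4}$. By Lemma \ref{lem-M} we may therefore take $T$ to be the block diagonal matrix with $168$ blocks $pM$ and $168m$ blocks $p^4(1-q_0q_1q_2q_3)$.
\end{proof}

\section{The number $\sqrt2$ arises from $\ZZ_2\wr\ZZ$}\label{sec-sqrt}

The idea of obtaining a square root by counting words which are balanced in two letters is taken from \cite{AC21}.

\begin{proof}[Proof of Proposition \ref{prop-sqrt}]
Let $p=2$ and $Q:=(rs^2)^*(rs^2)$. Consider the following equations for $(y_1,y_2,\xi)\in l^2(G)^3$:
\begin{gather*}
(4-2r-sr)y_1=s^2\xi,\qquad(4-r-2sr)y_2=s^2\xi,\\
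s^2r(y_1-y_2)=0,\qquad(1-Q)\xi=0.
\end{gather*}
Geometric series solve the first two for $y_1$ and $y_2$. The third becomes $F\xi=0$, where now
$$
F=\sum_u\frac{2^i-2^j}{4^{i+j+1}}\;s^2r\,u\,s^2,
$$
and $u$ runs over the products, in any order, of $i\ge0$ factors $r$ and $j\ge0$ factors $sr$. Different products are different words, because the factors can be recovered by cutting after each $r$. The coefficients are absolutely summable.

In $s^2rus^2$ the string $ss$ occurs exactly twice, at the beginning and at the end, so these words form a bifix set. Their weights $2^{-5}2^{-i}4^{-j}$ add up to $2^{-5}\sum_{n\ge0}(\frac34)^n=\frac18$. The weights of those with $i=j$ add up to
$$
2^{-5}\sum_{i\ge0}\binom{2i}i8^{-i}=\frac{\sqrt2}{32}.
$$
By Proposition \ref{prop-tool} we get $\dimvn\ker F=\frac78+\frac{\sqrt2}{32}$.

All the words end in $rs^2$, so $\ker F$ contains $\ker Q$, which has dimension $\frac78$. The fourth equation says that $\xi$ is orthogonal to $\ker Q$. Hence the space of solutions has dimension $\frac{\sqrt2}{32}$. It remains to clear denominators and take $32$ copies of the system.
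\end{proof}

\appendix
\section{Mahler's argument}

For the reader who prefers not to quote Mahler's theorem, we give its standard proof for the function $f$ of Lemma \ref{lem-trans} at the point $\beta$.

Suppose that $\theta$ is algebraic of degree $d$, and let $a\ge1$ be an integer such that $a\theta$ is an algebraic integer. Fix an integer $N$ with $N\log(1/\beta)>2d\log p$. Since $(N+1)^2>N^2$, there is a non-zero $P\in\Z[z,y]$, of degree at most $N$ in each variable, such that $E(z):=P(z,f(z))$ vanishes to order at least $N^2$ at $0$. As $f$ is not algebraic, $E$ is not identically zero. So for $z_n:=\beta^{2^n}$ and all large $n$ we have
$$
0<|E(z_n)|=O\big(\beta^{N^22^n}\big).
$$

Iterating \eqref{eq-mahler} gives
$$
f(z_n)=\beta^{-n}\Big(\theta-\sum_{k<n}\beta^{k+2^k}\Big).
$$
Thus $E(z_n)$ lies in $\Q(\theta)$, and all its conjugates are $O(\beta^{-nN})$. Let $D_n:=\big(a(p-1)^np^{2^{n+1}}\big)^N$. Since $k+2^k\le2^n$ for $k<n$, the number $D_nE(z_n)$ is an algebraic integer. For large $n$ its norm is a non-zero rational integer, so
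$$
1\le D_n^d\cdot O\big(\beta^{N^22^n-nN(d-1)}\big).
$$
Take logarithms, divide by $2^n$ and let $n\to\infty$. We obtain $N^2\log(1/\beta)\le2dN\log p$, contrary to the choice of $N$.\qed

\end{document}
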